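# Almost all matroids satisfy the Kazhdan–Lusztig real-rootedness and log-concavity conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for asymptotically almost all matroids, the Kazhdan–Lusztig polynomial and the $Z$-polynomial are real-rooted, and the inverse Kazhdan–Lusztig polynomial and the inverse $Z$-polynomial are log-concave. The first and third properties are known to fail for some matroids. The proof is unconditional: it does not assume the conjecture that almost all matroids are paving.

## 1. Introduction

Singular Hodge theory attaches four polynomials to a loopless matroid $\mathsf M$: the Kazhdan–Lusztig polynomial $P_{\mathsf M}$ [EPW], the $Z$-polynomial $Z_{\mathsf M}$ [PXY], the inverse Kazhdan–Lusztig polynomial $Q_{\mathsf M}$ [GX], and the inverse $Z$-polynomial $Y_{\mathsf M}$ [GRX]. Their coefficients are nonnegative by [BHMPW]. Much of the work on them has been guided by four conjectures, collected by Braden, Ferroni, Matherne and Nepal in [BFMN, Conjecture 1.2].

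**Conjecture 1.1.** Let $\mathsf M$ be a loopless matroid.

- (a) [GPY] $P_{\mathsf M}$ is real-rooted.
- (b) [PXY] $Z_{\mathsf M}$ is real-rooted.
- (c) [GX] The coefficients of $Q_{\mathsf M}$ are log-concave.
- (d) [GRX] The coefficients of $Y_{\mathsf M}$ are log-concave.

These statements are too optimistic. A strengthening of (c) was refuted in [BFMN]. Cheng and Liu [CL] then disproved (a), and Badalov [Ba] disproved (c). The last two constructions delete carefully chosen points from projective geometries. This leaves the question of whether the conjectures describe a typical matroid.

All four are known for sparse paving matroids: see [Zh] for (a), [XZ2] for (b), [XZ1] for (c), and [GRX] for (d). Sparse paving matroids are expected to make up almost all matroids [MNWW], but this is open. What is known is that the logarithms of the two counts are asymptotically equal [PP1]. This gives conclusions about "logarithmically almost all" matroids, as in [FV, XZh], which do not guarantee even a positive proportion.

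### 1.1. Main results

A property holds for *almost all* matroids if the proportion of matroids on $\{1,\dots,n\}$ that have it tends to $1$.

**Theorem 1.2.** *Almost all matroids satisfy all four parts of Conjecture 1.1. Moreover, for almost all $\mathsf M$, both $P_{\mathsf M}$ and $Q_{\mathsf M}$ have the largest possible degree, $\lfloor(\operatorname{rk}\mathsf M-1)/2\rfloor$.*

We do not decide (d) for every matroid, nor do we prove the paving conjecture. Instead we work with a class that contains non-paving matroids. Call a matroid of rank $r$ *shallow* if every $(r-2)$-set is independent, every $(r+2)$-set is spanning, and every $r$-set has rank at least $r-1$.

**Theorem 1.3.** *For all sufficiently large $n$, the conclusions of Theorem 1.2 hold for every shallow matroid on $n$ elements whose rank satisfies $|r-n/2|\le\sqrt n$.*

Section 3 treats $Q$ and $Y$ by comparison with the uniform matroid. That method cannot work for $P$ and $Z$, whose coefficients may differ from the uniform ones by constant factors or more. In Section 4 we use the deletion formulas of Braden and Vysogorets to write these coefficients as factorials times the values of a rational function, and we locate all complex zeros of that function. Multiplier sequences then give real-rootedness; their use for uniform matroids goes back to [GLXYZ]. Section 5 supplies the counting argument that reduces Theorem 1.2 to Theorem 1.3, building on work of Pendavingh and van der Pol [PP1, PP2].

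## 2. Preliminaries

Throughout, $\mathsf M$ has rank $r$ and ground set $E$ of size $n$. We put $m=n-r$, $N=\binom nr$ and $\mathsf U=\mathsf U_{r,n}$. Asymptotic statements refer to $n\to\infty$ with $|r-n/2|\le\sqrt n$, and are uniform in all other parameters.

### 2.1. The four invariants

In positive rank, $P_{\mathsf M}$ and $Q_{\mathsf M}$ have degree less than $r/2$. The polynomials $Z_{\mathsf M}$ and $Y_{\mathsf M}$ are palindromic of degree $r$. The definition of $Y$, its palindromicity and Möbius inversion give
$$Y_{\mathsf M}(x)=\sum_F|\mu(\mathsf M/F)|\,x^{\operatorname{rk}F}Q_{\mathsf M|F}(x^{-1}),\qquad Q_{\mathsf M}(x)=\sum_F(-x)^{r-\operatorname{rk}F}Y_{\mathsf M|F}(x),\tag{1}$$
where $F$ runs over the flats.

Define $\gamma_{\mathsf M}$ by $Z_{\mathsf M}(x)=(1+x)^r\gamma_{\mathsf M}\bigl(x/(1+x)^2\bigr)$. If $\gamma_{\mathsf M}$ has only negative real zeros, then so does $Z_{\mathsf M}$. Adding a coloop changes neither $P$ nor $\gamma$. If $\mathsf M$ is simple and has $W$ hyperplanes, the linear coefficients of $P_{\mathsf M}$ and $\gamma_{\mathsf M}$ are $W-n$ and $W-r$. Every coefficient of either polynomial is a linear combination, depending only on $r$, of the numbers of chains of flats with prescribed ranks [PXY].

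Let $\tau(\mathsf M)$ be the coefficient of $x^{(r-1)/2}$ in $P_{\mathsf M}$, which is also its coefficient in $Q_{\mathsf M}$. If $\mathsf M$ is simple and $i$ is not a coloop, then [BV, Theorem 2.8]
$$P_{\mathsf M}=P_{\mathsf M\setminus i}-xP_{\mathsf M/i}+\sum_F\tau\bigl(\mathsf M/(F\cup i)\bigr)\,x^{(r-\operatorname{rk}F)/2}P_{\mathsf M|F}.\tag{2}$$
The sum is over flats $F\not\ni i$ such that $F\cup i$ is a flat. The same formula without the contraction term holds for $\gamma$.

For uniform matroids we use the following formulas from [GX], [GRX] and [GLXYZ]. The first two hold for $0\le k\le r/2$, and the third for $1\le k<r/2$.
$$[x^k]Q_{\mathsf U}=N\binom rk\frac{m(r-2k)}{(m+k)(n-k)},\qquad [x^k]Y_{\mathsf U}=N\binom rk\frac{r-k}{n-k},\tag{3}$$
$$[x^k]P_{\mathsf U}=\frac1{r-k}\binom nk\sum_{c=0}^{m-1}\binom{r-k+c}{c+k+1}\binom{k-1+c}{c}.\tag{4}$$

### 2.2. Shallow matroids

The dependent proper flats of a shallow matroid are the circuits of size $r-1$, which we call *short*, and the hyperplanes of size $r$ or $r+1$. Hyperplanes of size $r+1$ are called *long*. We use the following parameters:

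- $\nu$ counts the nonbases, that is, the dependent $r$-sets;
- $\lambda$ counts the circuit-hyperplanes;
- $p$ counts the short circuits, and $h$ the long hyperplanes;
- $\iota$ counts the inclusions of a short circuit in a long hyperplane.

The hyperplanes through a short circuit $C$ partition the other $m+1$ elements into classes of size one or two. Hence exactly $\kappa=p(m+1)-2\iota\ge0$ hyperplanes of size $r$ contain a short circuit.

**Lemma 2.1.** *We have $p,h=O(N/n^2)$ and $\nu,\lambda,\iota,\kappa=O(N/n)$.*

*Proof.* A short circuit lies in at least $\binom{m+1}2-\frac{m+1}2$ spanning $(r+1)$-sets, and each of these contains only one circuit. This bounds $p$, and duality bounds $h$. Distinct circuit-hyperplanes share no $(r-1)$-set, which bounds $\lambda$. Finally, $\nu\le\lambda+(p+h)n$ and $\iota,\kappa\le pn$. ∎

### 2.3. Multiplier sequences

Fix $s\ge1$. Call a nonnegative sequence $(c_k)_{k=0}^s$ *good* if $\sum_k\binom skc_kx^k$ is real-rooted. The reversal of a good sequence is good. We need two classical facts [RS, Chapter 5].

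- (Schur–Szegő) A termwise product of good sequences is good.
- (Pólya–Schur) Let $c$ be a monic real polynomial. If the polynomial $J_c(x)=e^{-x}\sum_{k\ge0}c(k)x^k/k!$ has only negative real zeros, then $(c(k))_k$ is good.

Consider the parabolic regions
$$\Pi_-=\{z:(\operatorname{Im}z)^2\le-\operatorname{Re}z\},\qquad \Pi_+=\{z:(\operatorname{Im}z)^2\le\operatorname{Re}z-s\}.$$

**Lemma 2.2.** *The following sequences are good:*

1. *$|k-z|$ for real $z\in\Pi_\pm$, and $|k-z|^2$ for any $z\in\Pi_\pm$;*
2. *$1/(k+m)!$, and $1/(n-k)!$ when $n\ge s$;*
3. *$|k-z|^2/(k+m)!$ when $|z|^2>s(4s+2m+2)$.*

*Proof.* For $c(k)=k+a$ we have $J_c=x+a$. For $c(k)=(k+a)^2+b^2$ we have $J_c=x^2+(2a+1)x+a^2+b^2$, with discriminant $4a+1-4b^2$. Together with continuity and reversal, this proves the first item.

The Laguerre polynomial $L(x)=\sum_k\binom skx^k/(k+m)!$ has $s$ simple zeros in $(-4s-2m-2,0)$ [Sz, §6.31]. This and reversal prove the second item.

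Put $\theta=x\,d/dx$. Comparing coefficients gives $\theta(\theta+m)L=x(s-\theta)L$. At each of the $s$ zeros of $\theta L$ we therefore have
$$(\theta-z)(\theta-\bar z)L=(sx+|z|^2)L.$$
These values alternate in sign. So the left side, a real polynomial of degree $s$, has at least $s-1$ real zeros, and hence $s$. ∎

## 3. Log-concavity of the inverse polynomials

In this section $\mathsf M$ is shallow. Put
$$a_k=\sum_{A\text{ spanning}}(-1)^{|A|-r}\binom{|A|}k,\qquad q_k=\sum_{A\subseteq E}(-1)^{|A|-r}\binom{|A|}{k-r+\operatorname{rk}A}.$$
The rank function of $\mathsf M$ differs from that of $\mathsf U$ on $p$ sets of size $r-1$, on $\nu$ sets of size $r$, and on $h$ sets of size $r+1$. The difference is always one. Writing $\Delta_j(k)=\binom jk-\binom j{k-1}=\binom jk\frac{j-2k+1}{j-k+1}$, we get
$$a_k=a_k(\mathsf U)-\nu\binom rk+h\binom{r+1}k,\qquad q_k=q_k(\mathsf U)-\nu\Delta_r(k)+h\Delta_{r+1}(k)+p\Delta_{r-1}(k-1).\tag{5}$$
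Let $N_k=N\binom rk$.

**Lemma 3.1.** *For $0\le k\le r/2$ we have $[x^k]Y_{\mathsf M}=a_k+e_k$ and $[x^k]Q_{\mathsf M}=q_k+e_k$. Here $e_k=0$ for $k<\lfloor r/2\rfloor$, and $e_k=O(N_k/n^2)$ for $k=\lfloor r/2\rfloor$. For $\mathsf M=\mathsf U$, every $e_k$ vanishes.*

*Proof.* Define $e_k$ by the first equation. In the first formula of (1), a dependent flat $G$ contributes only in degrees greater than $\operatorname{rk}G/2$. This proves the claim about $\mathsf U$.

Every dependent flat of $\mathsf M$ has rank at least $r-2$. So for each flat $F$ and each $i\le r/2-1$, Whitney's formula for the Möbius invariant gives
$$[x^i]Y_{\mathsf M|F}=\sum_{I\subseteq F,\ |I|=i}|\mu((\mathsf M|F)/I)|=\sum_{\operatorname{cl}A=F}(-1)^{|A|-\operatorname{rk}F}\binom{|A|}i.$$
Taking $F=E$ shows that $e_k=0$ for $k<\lfloor r/2\rfloor$. Substituting the cases $F\ne E$ in the second formula of (1) gives $[x^k]Q_{\mathsf M}=q_k+e_k$.

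If $r=2k$, then $[x^k]Q_{\mathsf M}=0$ and $q_k(\mathsf U)=0$. Thus $e_k=-q_k=O(N_k/n^2)$ by (5) and Lemma 2.1. If $r=2k+1$, only the short circuits contribute to $e_k$. Hence
$$e_k=\tau(\mathsf U_{r-2,r-1})\sum_C|\mu(\mathsf M/C)|=O\Bigl(\tfrac1n\tbinom rk\cdot pn\Bigr)=O(N_k/n^2).\qquad∎$$

*Proof of Theorem 1.3 for $Y$ and $Q$.* The second differences of $\log N_k$ are at most $-\log(1+4/r)$. Let $\delta=\nu/N=O(1/n)$. By (3), (5) and Lemma 3.1, for $k\le r/2$,
$$[x^k]Y_{\mathsf M}=N_k\,\varphi(k)\bigl(1+O(n^{-2})\bigr),\qquad \varphi(k)=\frac{r-k}{n-k}-\delta .$$
The second differences of $\log\varphi$ are $O(n^{-2})$. So log-concavity holds at every index below $\lfloor r/2\rfloor$.

At $k=\lfloor r/2\rfloor$ we have $N_k/N_{k-1}\ge1+2/r$ and $\varphi(k)/\varphi(k-1)=1-(4/3+o(1))/r$. Thus the coefficient of $x^k$ exceeds that of $x^{k-1}$. Palindromicity now gives (d).

For $Q$, put $t=r-2k\ge1$. The same formulas give
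$$[x^k]Q_{\mathsf M}=N_k\,t\,\psi(k)\Bigl(1+O\bigl(\tfrac1{nt}\bigr)\Bigr),\qquad\psi(k)=\frac m{(m+k)(n-k)}-\frac\delta{r-k+1}.$$
Here $\psi$ is positive of order $1/n$, and $\log\psi$ has second differences $O(n^{-2})$. In particular, all these coefficients are positive. At an interior index we have $t\ge3$, and the second difference of $\log(N_kt)$ is at most $-\log(1+4/r)-4/t^2$. Since $1/(nt)\le n^{-1/2}(1/n+1/t^2)$, this dominates the error terms, which proves (c). ∎

## 4. Real-rootedness of $P$ and $Z$

### 4.1. An exact formula

Let $f$ stand for either $P$ or $\gamma$. Define
$$A_r=f(\mathsf U_{r,r+1})-f(\mathsf U_{r-1,r}),\qquad B_r=f(\mathsf U_{r,r+2})-f(\mathsf U_{r-1,r+1}),$$
$$S_r=\begin{cases}A_r-x\,\gamma(\mathsf U_{r-2,r-1})&\text{if }f=\gamma,\\ P(\mathsf U_{r,r+1})-\gamma(\mathsf U_{r-1,r})&\text{if }f=P.\end{cases}$$
The case $p=0$ of the next result is the relaxation formula of [FV, FNV].

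**Proposition 4.1.** *If $\mathsf M$ is shallow and $r\ge5$, then*
$$f(\mathsf M)=f(\mathsf U)-(\lambda+p-\iota)A_r-pA_{r-1}-hB_r-\bigl(p(m-1)-\iota\bigr)S_r.$$

*Proof.* All sets of size at most $r-3$ are flats. So the chain numbers are determined by the flats of ranks $r-2$ and $r-1$ and their incidences, counted by size. These counts are as follows.

- In rank $r-2$ there are $p$ flats of size $r-1$ and $\binom n{r-2}-(r-1)p$ of size $r-2$.
- There are $h$ hyperplanes of size $r+1$ and $\lambda+\kappa$ of size $r$. The number of size $r-1$ is $\binom n{r-1}-p-r\lambda-(r-1)\kappa-\binom{r+1}2h+\iota$.
- Short circuits have $\kappa$ incidences with hyperplanes of size $r$, and $\iota$ with long hyperplanes. A hyperplane $H$ containing $j$ short circuits contains $\binom{|H|}{r-2}-(r-1)j$ flats of size $r-2$.

It follows that
$$f(\mathsf U)-f(\mathsf M)=\lambda f_\lambda+hf_h+pf_p(m)-\iota f_\iota,$$
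where $f_\lambda,f_h,f_\iota$ depend only on $r$. We determine the coefficients from examples.

Adding a coloop to $\mathsf U_{r-1,r}$ and to $\mathsf U_{r-1,r+1}$ gives $f_\lambda=A_r$ and $f_h=B_r$. Up to this point the argument is valid in every rank at least $3$. Adding two coloops to $\mathsf U_{r-2,r-1}$ gives $f_p(1)=A_r+A_{r-1}$. Next take the matroid of rank $r-1$ on $r+1$ elements with a single nonbasis, and add a coloop. It has $\lambda=0$ and $h=p=\iota=1$, so $f_\iota=f_p(2)-A_{r-1}$.

It remains to show that $f_p(m+1)-f_p(m)=S_r$. Let $\mathsf M'$ be the matroid of rank $r$ and corank $m+1$ whose only nonspanning circuit is a short circuit $C$. Apply (2), with $i\notin C$, to the uniform matroid and to $\mathsf M'$, and subtract.

If $F$ has corank $2k\ge4$, then $\mathsf M'/(F\cup i)$ is uniform unless $F\subseteq C$. In that case it has a single nonbasis, which lowers $\tau$ by $\tau(\mathsf U_{2k-1,2k})=\frac1{k+1}\binom{2k}k$. In corank two, the flat $C$ replaces $r-1$ independent flats. So the two sums in (2) differ by
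$$\sum_{k\ge1}\binom{r-1}{2k-1}\frac1{k+1}\binom{2k}kx^k-xf(\mathsf U_{r-2,r-1}).$$
Applying (2) to a circuit gives
$$\gamma(\mathsf U_{r,r+1})=\sum_{k\ge0}\binom r{2k}\frac1{k+1}\binom{2k}kx^k=P(\mathsf U_{r,r+1})+xP(\mathsf U_{r-1,r}).$$
Hence the sum over $k\ge1$ above equals $\gamma(\mathsf U_{r,r+1})-\gamma(\mathsf U_{r-1,r})$. For $f=P$, the contraction terms contribute a further $-xA_{r-1}$. In both cases the total is $S_r$. ∎

### 4.2. Rational symbols

Put $d=r$ if $f=\gamma$, and $d=r-1$ if $f=P$. Let $s=\lfloor d/2\rfloor$. We call a rational function $\Phi$ a *symbol* of a polynomial if, for $1\le k\le s$, the coefficient of $x^k$ in that polynomial is
$$\frac{d!}{k!\,(k-1)!\,(d-2k)!}\,\Phi(k).$$

By (2), passing from $\mathsf U_{r,r+c}$ to $\mathsf U_{r,r+c+1}$ increases $[x^k]\gamma$ by $\binom{r+c}{r-2k}\tau(\mathsf U_{2k-1,2k+c})$. Evaluating $\tau$ by (3), we find that $\gamma(\mathsf U)$ has the symbol
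$$\Phi_{\mathsf U}(z)=\sum_{c=0}^{m-1}\frac{\binom{r+c}c}{(z+c)(z+c+1)}.\tag{6}$$

For $P$, formula (4) says that the value of a symbol at $k$ is
$$\frac{n!\,(r-k-1)!}{(r-1)!\,(n-k)!}\int_0^1t^{k-1}(1-t)\sum_{c<m}\binom{r-k+c}ct^c\,dt.$$
By the identity between negative binomial and binomial tails, the inner sum equals $\sum_{j<m}\binom{n-k}{m-1-j}t^{m-1-j}(1-t)^j$. Integrating shows that $P(\mathsf U)$ has the symbol
$$\Phi_{\mathsf U}(z)=\frac{n!}{(r-1)!}\sum_{j=0}^{m-1}\frac{(j+1)!}{(m-1-j)!\,\prod_{i=0}^{j+1}(r+i-z)(z+m-i)}.\tag{7}$$

The cases of corank one and two give the remaining symbols.

| | $f=\gamma$ | $f=P$ |
|---|---|---|
| $A_r$ | $\frac2{r(z+1)}$ | $\frac{2r}{(z+1)(r+1-z)(r-1-z)}$ |
| $A_{r-1}$ | $\frac{2(r-2z)}{r(r-1)(z+1)}$ | $\frac{2(r-1-2z)}{(z+1)(r-z)(r-2-z)}$ |
| $S_r$ | $\frac2{r(z+1)}-\frac1{r(r-1)}$ | $\frac{2r+1-z}{(z+1)(r-z)(r+1-z)}$ |
| $B_r$ | $\frac{2z+1}{(z+1)(z+2)}+\frac2{r(z+1)}$ | $\frac{r(r+1)\,b(z)}{(z+1)(z+2)(r-z)}$ |

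Here
$$b(z)=\frac{z+1}{r+1-z}+\frac z{r-1-z}+\frac2{r+1-z}\Bigl(\frac1{r+2-z}+\frac1{r-1-z}\Bigr).$$

Let $\Phi$ be the symbol of $f(\mathsf M)$ obtained from Proposition 4.1. Its poles are simple, and its residue at $0$ is $1$.

- For $\gamma$, the poles lie in $\{-m,\dots,0\}$, and $\Phi=O(1)$ as $z\to\infty$.
- For $P$, the poles lie in $\{-m,\dots,0\}\cup\{r-2,\dots,n\}$, and $\Phi=O(z^{-2})$ as $z\to\infty$.

Call $z$ *admissible* if $|z|\le2n$, its distance from $\{-m,\dots,0\}$ is at least $1/2$, and its distance from $[-m,-m/3]\cup[r-2,n]$ is at least $\sqrt n/10$. Let $\omega(z)=1$ for $\gamma$ and $\omega(z)=r^2/(r-z)^2$ for $P$. Put
$$K=\frac1{m^2}\binom n{r+1},\qquad\Phi_0(z)=\frac{Km^2\omega(z)}{(z+m)^2},\qquad\alpha=\frac{2(\lambda+\kappa)/r-h}K,\qquad\beta=\frac{3h}K.$$
The numbers $\alpha$ and $\beta$ are bounded by Lemma 2.1.

**Lemma 4.2.** *Uniformly for admissible $z$,*
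$$\frac{\Phi(z)}{\Phi_0(z)}=1-\frac\alpha{z+1}-\frac\beta{z+2}+o(1).$$

*Proof.* We first show that $\Phi_{\mathsf U}=(1+o(1))\Phi_0$. The numerators in (6) sum to $\binom n{r+1}$, and they decay geometrically as $c$ decreases from $m-1$. So the terms with $c<m-n^{1/3}$ are negligible. In the other terms the denominator is $(1+o(1))(z+m)^2$.

Let $t_j$ be the $j$th term of (7), including the prefactor. Then $t_0=(1+o(1))\Phi_0$ and
$$\frac{t_j}{t_0}=\frac{\prod_{\ell=1}^j(\ell+1)(m-\ell)}{\prod_{i=2}^{j+1}(r+i-z)(z+m-i)}.$$
Let $\rho_i$ be the minimum of $|r+i-z|$, $|z+m-i|$ and $n/2$. The two factors indexed by $i$ sum to $n$, so their product has modulus at least $\rho_i(n-\rho_i)$.

The number $\rho_i$ is at least the distance from $r+i-\operatorname{Re}z$ to $n\mathbb Z$. Hence the $\ell$th smallest $\rho_i$ is at least $(\ell-1)/2$. Also $\rho_i\ge y$, where $y=\sqrt n/10$ if $j\le m/2$, and $y=1/2$ otherwise. With $D_\ell=\max\{y,(\ell-1)/2\}$ we obtain
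$$\Bigl|\frac{t_j}{t_0}\Bigr|\le\prod_{\ell=1}^j\frac{\ell+1}{2D_\ell}\cdot\prod_{\ell=1}^j\frac{2(m-\ell)}{n-D_\ell}.$$

Since $2m\le n+2\sqrt n$, the second product is $O(e^{-cj^2/n})$ for an absolute constant $c>0$. The first product is at most $2^{1-j}/y$ for $j+1\le y$. It is $O(n^22^{-y})$ for the other $j\le m/2$, and $O(n^2)$ for $j>m/2$. Therefore $\sum_{j\ge1}|t_j/t_0|=o(1)$.

After division by $\omega$, the symbols of $A_r$, $A_{r-1}$ and $S_r$ all equal $\frac2r\bigl(\frac1{z+1}+o(1)\bigr)$. That of $B_r$ equals $-\frac1{z+1}+\frac3{z+2}+o(1)$. The first three have multiplicities $O(N/n)$ in Proposition 4.1, and these sum to $\lambda+\kappa$. The lemma follows, because $(z+m)^2/m^2=1+O(|z|/n)$. ∎

### 4.3. The zeros of the symbol

*Proof of Theorem 1.3 for $P$ and $Z$.* It suffices to treat a sequence of matroids with $n\to\infty$ along which $(\alpha,\beta)$ converges. From now on $(\alpha,\beta)$ denotes the limit. It satisfies
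$$\beta\ge0,\qquad3\alpha+\beta\ge0,\qquad3\alpha+2\beta\le6.\tag{8}$$
The first two inequalities hold by definition. The third follows from $\Phi(1)\ge0$ and Lemma 4.2. That lemma also gives $\Phi(s)>0$, so $f(\mathsf M)$ has degree $s$.

**Step 1: clearing denominators.** For $\gamma$, put $q(z)=\Phi(z)\prod_{c=0}^m(z+c)$. For $P$, include the further factor $\prod_{j=r-2}^n(j-z)$. Then $q$ is a real polynomial. For $0\le k\le s$,
$$[x^k]\gamma_{\mathsf M}=\frac{d!}{k!\,(d-2k)!}\cdot\frac{q(k)}{(k+m)!},\qquad [x^k]P_{\mathsf M}=\frac{d!\,(d-2-k)!}{k!\,(d-2k)!}\cdot\frac{q(k)}{(k+m)!\,(n-k)!}.$$

Let $b_k$ be the first factor in either formula, and consider $\sum_k(-1)^kb_k(2y)^{d-2k}$. In the first case this is the Hermite polynomial $H_d(y)$. In the second it is a multiple of
$$T_d-\tfrac d{d-2}T_{d-2}=2yT_{d-1}-\tfrac{2d-2}{d-2}T_{d-2},$$
where $T_j$ is the Chebyshev polynomial. Both polynomials have $d$ simple real zeros; for the second this follows from the interlacing of $T_{d-1}$ and $T_{d-2}$. So $\sum_kb_kx^k$ is real-rooted.

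By the Schur–Szegő theorem and Lemma 2.2, it remains to prove that $q(k)/(k+m)!$ is good. We factor $q$ according to the position of its zeros.

**Step 2: the zeros with $|z|\ge5/2$.** Write
$$1-\frac\alpha{z+1}-\frac\beta{z+2}=\frac{g(z)}{(z+1)(z+2)},\qquad g(z)=z^2+(3-\alpha-\beta)z+2-2\alpha-\beta.$$
By (8), we have $g(-2)\ge0$, $g(1)\ge0$ and $g(0)\le2$, and the vertex of $g$ lies in $[-3/2,1/2]$. So both zeros of $g$ satisfy $|z|\le2$. By Lemma 4.2, for large $n$ the symbol $\Phi$ has no admissible zero with $|z|\ge5/2$.

For $t\ge1$, the distance from $-t$ to the complement of $\Pi_-$ is $\sqrt{t-1/4}$, and similarly for $s+t$ and $\Pi_+$. Thus every $z\notin\Pi_-\cup\Pi_+$ with $5/2\le|z|\le2n$ is admissible. All zeros of $q$ in this annulus therefore lie in $\Pi_-\cup\Pi_+$.

On the circle $|z|=2n$, the functions $\Phi$ and $\Phi_0$ have the same winding number. It is $-2$ for $\gamma$ and $-4$ for $P$. Comparing with the order of $\Phi$ at infinity shows that $q$ has at most two zeros outside this circle.

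If those two zeros are a nonreal conjugate pair, we combine their factor with $1/(k+m)!$ and apply Lemma 2.2(3). All other factors considered in this step are covered by Lemma 2.2(1) and (2).

**Step 3: the zeros with $|z|<5/2$.** The function $z(z+1)(z+2)\Phi/\Phi_0$ is holomorphic on the disc $|z|\le5/2$. By Lemma 4.2 and the maximum principle, it converges there to $zg(z)$. By Hurwitz's theorem it equals $(1+o(1))\,c(z)$, where $c$ is a monic real cubic tending to $zg(z)$. This cubic is the remaining factor of $q$.

The residue of $\Phi$ at $0$ is $1$, so $\varepsilon=c(0)=(2+o(1))/K$ is positive and exponentially small. On the other hand, $\mathsf M$ has at least $\bigl(\binom n{r-1}-p\bigr)/\binom{r+1}2$ hyperplanes. Hence $\Phi(1)=\Omega(N/n^4)$ and $c(1)=\Omega(n^{-2})$.

Now $J_c(x)=x^3+ux^2+vx+\varepsilon$, where
$$u\to6-\alpha-\beta\ge2,\qquad v=c(1)-c(0)\to6-3\alpha-2\beta,\qquad v=\Omega(n^{-2}).$$
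By (8),
$$u^2-4v\to12-4\beta+(\alpha+\beta)^2\ge12-4\beta+\tfrac49\beta^2\ge3.$$
For large $n$ we therefore have $-u/2<-v/(2u)<0$, and
$$J_c(-u/2)=\tfrac u8(u^2-4v)+\varepsilon>0,\qquad J_c\bigl(-\tfrac v{2u}\bigr)\le-\tfrac{v^2}{4u}+\varepsilon<0,\qquad J_c(0)>0.$$
So $J_c$ has three negative zeros, and $(c(k))_k$ is good. Thus $P_{\mathsf M}$ and $\gamma_{\mathsf M}$ have only negative real zeros, and hence so does $Z_{\mathsf M}$. ∎

## 5. Reduction to shallow matroids

Put $g=10^4$. Almost all matroids satisfy $|r-n/2|\le\sqrt n$ [PP1], and have no circuit or cocircuit with fewer than $g$ elements [PP2, Theorem 4.10]. Fix $r$ in this range, and let $\mathfrak m$ be the number of all matroids of rank $r$ on $E=\{1,\dots,n\}$. Theorem 1.2 follows from Theorem 1.3 and the next statement.

**Proposition 5.1.** *For large $n$, at most $2^{1-n}\mathfrak m$ matroids of rank $r$ on $E$ have girth and cogirth at least $g$ and are not shallow.*

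We turn each such matroid into many others, from which it can be recovered with little extra information. The idea of recording a connected set of nonbases by a stable subset comes from [PP2].

Below, $\mathsf M$ has girth and cogirth at least $g$. Logarithms are binary, and "first" refers to a fixed order on subsets that refines size. Every notion has a dual, obtained by passing to $\mathsf M^*$ and taking complements; this exchanges circuits and hyperplanes.

### 5.1. Clusters and volumes

Two $r$-sets are *adjacent* if they share $r-1$ elements. A *cluster* $\Gamma$ is a connected component of the nonbases. Replacing a cluster by any stable subset of it gives the nonbases of a matroid [PP2, Lemma 1.2].

A circuit $C$ with $|C|\le r$ *belongs to* the cluster that contains its $r$-element supersets. A hyperplane $H$ with $|H|\ge r$ belongs to the cluster that contains its $r$-element subsets. Put $a(C)=r-|C|$ and $b(H)=|H|-r$.

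A nonbasis $X$ is *plain* if it has rank $r-1$. It then contains a unique circuit $C(X)$ and lies in a unique hyperplane $H(X)$. Its neighbour $X-x+y$ is a nonbasis exactly when $x\notin C(X)$ or $y\in H(X)$.

The *volume* $v(C)$ is the number of plain $X$ with $C(X)=C$, and $v(H)$ is defined dually. Let $V$ be the number of plain nonbases in $\Gamma$. The volumes of the circuits of $\Gamma$ are positive and sum to $V$, and the same holds for its hyperplanes.

A proper flat is *huge* if it misses at most $n/10$ elements. A circuit is *tiny* if it has at most $n/10$ elements. A circuit $C$ is *exceptional* if it lies in a huge flat of rank at most $|C|$. Exceptional hyperplanes are defined dually.

**Lemma 5.2.** *Let $C$ be a circuit with $a=a(C)\ge1$. The following statements and their duals hold.*

1. *If $C$ lies in a hyperplane that is not huge, then $v(C)>n/10$. If also $a\ge2$, then $v(C)\ge agn/60$.*
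2. *If $a\ge2$ and $C$ is not exceptional, then $v(C)\ge an^2/600$.*
3. *If $C$ is tiny, or if $a\ge3$ and $\mathsf M$ has no huge flat, then $v(C)\ge n^3/6000$.*

*Proof.* Let $n_j$ be the least size of the complement of a flat of rank $\operatorname{rk}C+j$ containing $C$. Such a flat has corank $a+1-j$, so $n_j\ge g+a-j$. Counting ordered independent $a$-tuples in $\mathsf M/C$ gives $v(C)\ge n_0\cdots n_{a-1}/a!$.

Using only $g\ge3$, we get $v(C)\ge\binom{a+3}3$ and $v(C)\ge n_0$. We also get $v(C)\ge an_0n_1/6$ for $a\ge2$, and $v(C)\ge n_0n_1n_2/6$ for $a\ge3$. All three claims follow. ∎

For a plain nonbasis $X$, put
$$X^+=X\cup\{z:X+z\text{ contains a tiny circuit}\}.$$

**Lemma 5.3.** *If $C(X)$ is not tiny, then $X^+\subseteq H(X)$. Equality holds if $H(X)$ is exceptional.*

*Proof.* We prove the dual statement, so assume that $H(X)$ is not huge. If $X-x$ lies in a huge hyperplane, then it lies in two hyperplanes. It is therefore dependent, and $x\notin C(X)$.

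Conversely, suppose that $C(X)$ lies in a huge flat $F$ of rank at most $|C(X)|$, and let $x\in X\setminus C(X)$. Then $(X-x)\cup F$ has rank at most $r-1$, so it lies in a huge hyperplane. ∎

### 5.2. Exploring a cluster

Fix $\mathsf M$ and $\Gamma$. We maintain a list of *known* circuits and hyperplanes of $\Gamma$. Initially it consists of the first circuit of $\Gamma$, all tiny circuits of $\Gamma$, and all huge hyperplanes of $\Gamma$.

A huge flat is also called known if it is an intersection of known huge hyperplanes. Every hyperplane containing it is then known, so its rank can be read from the list.

We repeatedly perform the first available step among deduction, dual deduction, marking and dual marking. We stop when none is available.

**Deduction.** A set $T$ is *certified* if $T\subseteq H\cap F$ and $|T|=\operatorname{rk}F$, where $H$ is a known hyperplane that is not huge, and $F\ne H$ is a known hyperplane or a known huge flat. Such a set is dependent, because $F\not\subseteq H$. Take the first certified set $T$ containing no known circuit, and add its first circuit $C$ to the list.

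**Marking.** An *open set* is a set $S$ of size $r-1$ and rank $r-2$ that contains no known circuit, and lies in both a known and an unknown hyperplane. Take the first open set $S$ and choose $y$ as below. *Mark* the plain nonbasis $X=S+y$, and add $H(X)$ to the list.

- *Case 1.* Some unknown hyperplane $H\supseteq S$ has $b(H)\ge2$. Take the first such $H$ and the first $y\in H\setminus\operatorname{cl}S$.

In the remaining cases $|\operatorname{cl}S|\le r$. Exactly one known hyperplane $H_0$ then contains $S$. Indeed, $S$ is not certified, so two such hyperplanes would both be huge, forcing $|\operatorname{cl}S|\ge4n/5$.

Put $D=E\setminus H_0$, so that $|D|\ge g$. Call $y\in D$ *predictable* if $(S+y)^+=H(S+y)$. If $y$ is unpredictable, then $H(S+y)$ has size $r+1$ and contains no tiny circuit.

- *Case 2.* At least half of $D$ is predictable. Choose any predictable $y$.
- *Case 3.* Less than half is predictable, and $\operatorname{cl}S=S$. Choose any unpredictable $y$.
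- *Case 4.* Less than half is predictable, and $|\operatorname{cl}S|=r$. Take the first unpredictable $y$.

A complete sequence of steps is a *run*.

**Lemma 5.4.** *Every run has the following properties, and their duals.*

1. *If $C\ne T$ in a deduction, then $a(C)\ge2$ and $C$ is not exceptional.*
2. *The marked sets have distinct circuits and distinct hyperplanes. In particular, they form a stable set.*
3. *At the end, $\Gamma$ consists of the $r$-sets that contain a known circuit or lie in a known hyperplane.*

*Proof.* For the first claim, $|C|<|T|\le r-1$. Suppose that $C$ lies in a huge flat $F'$ of rank at most $|C|$. Then $F'$ is known. Since $C\subseteq H\cap F'\subsetneq F'$, its rank equals $|C|$. So $C$ is certified, contrary to the choice of $T$.

For the second claim, $C(X)$ and $H(X)$ are both unknown just before $X$ is marked. Afterwards $S$ is certified, so both are known before the next marking.

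If the third claim fails, there are adjacent $X,X'\in\Gamma$ such that $X$ is covered by the list and $X'$ is not. By duality, assume that $X$ lies in a known hyperplane $H_0$. Then $X'=(X\cap X')+y$ with $y\notin H_0$. So $X\cap X'$ is dependent and contains an unknown circuit $C$.

Choose a flat $L$ of rank $r-2$ between $X\cap X'$ and $H_0$. Extend $C$ to an $(r-1)$-set $S$ spanning $L$. The hyperplane $\operatorname{cl}(L+y)$ contains $X'$, so it is unknown. Thus $S$ is open, a contradiction. ∎

### 5.3. Encoding and counting

A *filling* of a run is a stable set $I$ of plain nonbases of $\Gamma$ that contains all marked sets. Let $\mathsf M_I$ be the matroid obtained by replacing $\Gamma$ with $I$.

Each run also produces a *message*. Its weight $w$ is the product of the weights of the following entries, with the dual conventions for dual steps.

- The initial list has weight $2^{-n-2}$ per member, and is followed by an end symbol of weight $1/2$.
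- A deduction records $T\setminus C$. The weight is $1-n^{-2}$ if this set is empty, and $n^{-4|T\setminus C|}$ otherwise.
- A marking with $H(X)=X^+$ records that fact, with weight $1/3$. A marking in Case 3 records the element of $D$ that forms $H(X)\setminus X$, with weight $1/(3|D|)$. Any other marking records $H(X)\setminus X$, with weight $n^{-2b(H(X))}$.

At each point, the weights of all possible next entries sum to at most $1$.

**Lemma 5.5.** *The sum of $w$ over all choices of $\mathsf M$, $\Gamma$, a run and a filling is at most $\mathfrak m$.*

*Proof.* We replay the run using only $\mathsf M_I$ and the message. Certified sets are computed from the list, so deductions can be replayed.

Suppose that no deduction of either kind is available. Call an $(r-1)$-set $S$ *visible* if it contains no known circuit, lies in a known hyperplane $H_0$, and lies in a nonbasis $X$ of $\mathsf M_I$ that is in no known hyperplane. Such an $X$ is adjacent to an $r$-subset of $H_0$. It therefore belongs to $\Gamma$, hence to $I$, and is plain. Thus every visible set is open.

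Conversely, the first open set is visible, because it lies in the next marked set. That marked set is the only member of $I$ containing it, since $I$ is stable. So we can find $S$ and $X$, and the message gives $H(X)$. If no set is visible, we apply the dual test. If that also fails, the run has ended.

By Lemma 5.4(3) we recover $\Gamma$, and then $\mathsf M$ and $I$. For a fixed matroid $\mathsf M_I$, the possible messages are thus leaves of a decision tree whose outgoing weights sum to at most $1$ at each node. Their total weight is at most $1$. ∎

For a run, let $c$ be the product of the numbers of choices offered in Cases 2 and 3. Then $\sum_{\text{runs}}1/c=1$. Let $t$ be the sum of $a(C(X))+b(H(X))$ over the marked sets $X$.

**Lemma 5.6.** *For large $n$, every run satisfies $\log(wc)\ge t-V/(2n)-n-3$.*

*Proof.* We bound $t-\log(wc)$. By Lemmas 5.2(1) and 5.4(2), $t$ is at most $120V/(gn)$ plus twice the number of markings. We accordingly add a cost of $2$ to each marking.

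The initial list costs $n+3+O(V/n^2)$, by Lemma 5.2(3). There are at most $2V$ deductions. By Lemmas 5.4(1) and 5.2(2), their total cost is $O(Vn^{-2}\log n)$. We now treat the markings, including the dual ones in each count.

*Case 1.* There are at most $60V/(gn)$ such steps, by Lemma 5.2(1). Each step with $H(X)=X^+$ costs less than $4$. In the others $H(X)$ is not exceptional, by Lemma 5.3. They cost $O(Vn^{-2}\log n)$ in total, by Lemma 5.2(2).

*Case 2.* The cost is at most $2+\log3-\log(g/2)<0$.

*Case 3.* The cost is at most $2+\log6<5$. Charge the step to the hyperplanes $H(S+y)$ with $y$ unpredictable. There are at least $g/4$ of them. Each is unknown, has size $r+1$, and has volume greater than $n/10$.

A hyperplane of size $r+1$ is charged at most twice. After two charges it contains two known circuits that are not tiny, so dual deduction makes it known. Hence there are at most $160V/(gn)$ such steps.

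*Case 4.* The cost is $2+2\log n$. The flat $L=\operatorname{cl}S$ contains no tiny circuit. At most one of its circuits is known, since otherwise dual deduction would already have found $H(X)=L+y$. Let $C'$ be that circuit, or any circuit of $L$ if none is known.

For $x\in C'$, the set $L-x$ contains a unique circuit, which is unknown, and the marking makes $L-x$ certified. So the plain nonbases $L-x+y'$, with $x\in C'$ and $y'\notin L$, all have their circuits learned before the next marking. There are at least $n^2/30$ of them. Hence there are at most $60V/n^2$ such steps.

The total is at most $n+3+1160V/(gn)+O(Vn^{-2}\log n)$, which proves the lemma. ∎

*Proof of Proposition 5.1.* At most $tn$ nonbases are marked or adjacent to a marked set. Following Graham and Sloane [GS], colour the other plain nonbases of $\Gamma$ by the sum of their elements modulo $n$. Each colour class is stable, so every run has at least $2^{V/n-t}$ fillings.

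By Lemma 5.6 and $\sum1/c=1$, the pair $(\mathsf M,\Gamma)$ contributes at least $2^{V/(2n)-n-3}$ to the sum in Lemma 5.5. Thus at most $2^{-n}\mathfrak m$ of our matroids have a cluster with $V>5n^2$.

Now let $\mathsf M$ be a matroid that is not shallow, and in which every cluster has $V\le5n^2$. By Lemma 5.2(3), it has no tiny circuit and no huge flat, and always $a(C),b(H)\le2$. Up to duality, one of the following holds.

- There is a circuit $L$ of size $r-2$.
- Always $a(C),b(H)\le1$, but some $r$-set $L$ has rank $r-2$. Then $L$ is a flat, and its $(r-1)$-subsets are circuits.

In either case, the plain nonbases $X$ with $|X\triangle L|=2$ form a family $\mathcal X$ of size at least $n^2/300$, inside a single cluster $\Gamma$. View the pairs $X\triangle L$ as the edges of a graph on $E$. Matchings in this graph give stable subsets of $\mathcal X$.

A run marks at most one member of $\mathcal X$. In the first case this follows from Lemma 5.4(2). In the second, suppose by duality that $L-x+y$ is marked in an ordinary marking step. Its open set must be $L-x$. Two hyperplanes through $L$ are then known, so all circuits of $L$ become known before the next marking.

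Every other marked set is adjacent to at most $\binom42=6$ members of $\mathcal X$. Each marked set has $a(C(X))\ge1$ or $b(H(X))\ge1$, so by Lemma 5.2(1) there are at most $100n$ of them.

Deleting the members of $\mathcal X$ that are marked or adjacent to a marked set therefore leaves $\Omega(n^2)$ edges. Greedy selection gives $2^{\Omega(n\log n)}$ matchings among these edges, and each yields a filling. By Lemma 5.6, the pair $(\mathsf M,\Gamma)$ contributes $2^{\Omega(n\log n)-O(n)}\ge2^n$ to the sum in Lemma 5.5. So there are at most $2^{-n}\mathfrak m$ such matroids. ∎

This completes the proof of Theorem 1.2.
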